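# Sharp growth exponents for quadratic backward stochastic Volterra integral equations of Type II

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Sun and Yong solved backward stochastic Volterra integral equations whose generator is quadratic in $Z(t,s)$ and bounded in $Z(s,t)$. They left open unbounded, and in particular quadratic, dependence on $Z(s,t)$. We determine the admissible growth $|Z(s,t)|^q$ for a class of generators that contains theirs, all deterministic generators, and all generators convex or concave in $Z(t,s)$. With linear growth in $Y$, global solvability holds exactly for $q\le 2/3$, and local solvability holds exactly for $q\le\sqrt2$. Uniqueness can fail outside this class. It can also fail for unbounded free terms with all exponential moments.

## 1. Introduction and results

Let $W$ be a one-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$, and write $E_t=E[\,\cdot\mid\mathcal F_t]$. We study the scalar equation

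$$Y(t)=\psi(t)+\int_t^T g\big(t,s,Y(s),Z(t,s),Z(s,t)\big)\,ds-\int_t^T Z(t,s)\,dW(s).\tag{1}$$

The free term $\psi$ is $\mathcal B([0,T])\otimes\mathcal F_T$-measurable. The generator $g(t,s,y,z,z')$ is jointly measurable, and progressive in $(s,\omega)$. The equation is of *Type I* if $g$ does not depend on $z'$, and of *Type II* in general.

### Previous results

Yong [2] introduced adapted M-solutions and proved that (1) is well posed in $L^2$ for Lipschitz $g$. See [3] for $L^p$ solutions.

Wang, Sun and Yong [1] allowed quadratic growth in $z$, with $\psi$ bounded. Their most general well-posedness result is [1, Theorem 4.1], which contains their Type-I theorem. It requires $g$ to be **bounded in $z'$**. They leave open unbounded dependence on $z'$, quadratic dependence on $z'$, and unbounded $\psi$.

The later quadratic theory concerns Type I. Hernández [4] treats systems with small data. Fan, Wang and Yong [5] treat diagonally quadratic systems and, under a convexity-type condition, free terms with all exponential moments. Hao, Hu and Wen [6] treat mean-field equations. To our knowledge, [1, Theorem 4.1] remains the best result for quadratic equations of Type II.

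### Hypotheses and solutions

Let $0\le\alpha\le1$, $q\ge0$ and $p=\max(1,q)$. We say that $g$ satisfies $(\mathrm G_{\alpha,q})$ if, for some $L,\gamma>0$,

$$|g(t,s,y,z,z')|\le L(1+|y|^\alpha+|z'|^q)+\tfrac\gamma2z^2,\tag{2}$$

$$\begin{aligned}|g(t,s,y_1,z_1,z_1')-g(t,s,y_2,z_2,z_2')|\le L\big[&|y_1-y_2|+(1+|z_1|+|z_2|)|z_1-z_2|\\&+(1+|z_1'|+|z_2'|)^{p-1}|z_1'-z_2'|\big].\end{aligned}\tag{3}$$

The condition weakens as $\alpha$ or $q$ increases. Hypothesis (A4) of [1] is $(\mathrm G_{1,0})$. We also assume one of two structural conditions.

- **(S1)** There is a jointly measurable $g_0(t,s,z')$, which for each $t$ is $\mathcal B(\mathbb R^2)\otimes\mathcal F_t$-measurable, such that $|g(t,s,0,0,z')-g_0(t,s,z')|\le L$.
- **(S2)** $g$ is convex in $z$, or $g$ is concave in $z$.

Condition (S1) holds for every deterministic $g$. It also holds whenever $q=0$: take $g_0=0$ and enlarge $L$.

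A **solution on $[S,T]$** consists of a progressive process $Y$ and a jointly measurable field $Z$, progressive in its second variable, such that:

1. $E\int_S^T|Y(s)|\,ds<\infty$.
2. For a.e. $s$, the M-condition $E_uY(s)=E_SY(s)+\int_S^uZ(s,t)\,dW(t)$ holds for $S\le u\le s$.
3. For a.e. $t$, the $ds$-integral in (1) converges absolutely and (1) holds, almost surely.
4. For a.e. $t$, the process $Z(t,\cdot)$ is *conditionally BMO*: a single finite $\mathcal F_t$-measurable variable bounds $E_u\int_u^TZ(t,s)^2ds$ for all $u\in[t,T]$.

The solutions in [1] have $Y$ bounded and $Z(t,\cdot)$ bounded in BMO uniformly in $t$, so they are solutions in this sense.

For $q>0$ we work with a larger space than $L^\infty$. For $r\ge1$, let $\mathcal C^r$ be the Banach space of progressive processes on $[S,T]$ with

$$\|y\|_r^r:=\sup_{S\le u\le T}\Big\|E_u\int_u^T|y(s)|^rds\Big\|_\infty<\infty .$$

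Taking the supremum over stopping times gives the same norm. Thus $\mathcal C^2$ is the space of integrands of BMO martingales.

### New results

**Theorem 1.** *Let $\psi$ be bounded. Let $g$ satisfy $(\mathrm G_{\alpha,q})$ with $q\le\sqrt2$, and (S1) or (S2). Put $r=2/p$.*

*(a) If $q\le1$ and $\alpha q\le2/3$, then (1) has a unique solution on $[0,T]$ with $Y\in\mathcal C^2$. It satisfies $E\iint Z^2<\infty$, so it is an adapted M-solution in the sense of [2]. Under (S1), $Z(t,\cdot)$ is bounded in BMO on $[t,T]$, uniformly in $t$. If $q=0$, then $Y$ is bounded.*

*(b) There are $S<T$ and $\rho>0$ such that (1) has exactly one solution on $[S,T]$ with $\|Y\|_r\le\rho$.*

*(c) If $q<\sqrt2$, then on every interval $[S,T]$ there is at most one solution with $Y\in\mathcal C^r$.*

**Theorem 2.** *Let $T=1$.*

*(a) For every $q>\sqrt2$ and $\delta>0$ there are a generator $g=1_{\mathcal D}(t,s)|z'|^q$, with $\mathcal D$ deterministic, and a free term with $|\psi|\le\delta$, such that (1) has no solution on any $[S,1]$ with $S<1$.*

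*(b) Suppose $q>1$ or $\alpha q>2/3$. There are a bounded $\psi$ and a deterministic $g$, convex in $z$ and satisfying $(\mathrm G_{\alpha,q})$, such that (1) has no solution on $[0,1]$.*

*(c) For every $q>0$ there are a bounded $\psi$ and a random $g$ satisfying $(\mathrm G_{0,q})$ for which (1) has a continuum of solutions with $Y$ bounded. So the structural condition cannot be dropped from Theorem 1.*

*(d) There are a $g$ satisfying $(\mathrm G_{0,0})$, (S1) and (S2), and a $\psi$ with $E\exp(c\sup_t|\psi(t)|)<\infty$ for all $c$, for which (1) has two solutions with $Y$ bounded. So the uniqueness theory of [5] for unbounded free terms does not extend to Type II.*

For linear growth in $y$, as in [1], the picture is as follows.

| Growth in $z'$ | Solvability for bounded $\psi$ |
|---|---|
| $q=0$ | global, by [1] |
| $0<q\le2/3$ | global |
| $2/3<q\le\sqrt2$, including linear growth | local; blow-up can occur |
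| $q>\sqrt2$, including quadratic growth | can fail locally, even for small data |

The reduction to a family of BSDEs follows [1, 2]. Linearisation with BMO martingales is due to [9], and the use of convex duality to control entropy is as in [10].

We do not use [1, Theorem 4.1]. Its proof transfers a conditional $L^2$ estimate from a Girsanov measure to $P$ through the equivalence of BMO norms, which compares only essential suprema. Lemma 5 below avoids that step.

## 2. Tools

In Sections 2 and 3 we assume the hypotheses of Theorem 1 and write

$$r=2/p,\qquad m=2/p^2,\qquad \ell=T-S .$$

Then $1<r\le2$ and $m\ge1$, with $m>1$ exactly when $q<\sqrt2$.

Constants $C$ depend only on $L,\gamma,T,\alpha,q,\|\psi\|_\infty$. Constants $C_R$ may also depend, increasingly, on $R$. Under (S2) we assume that $g$ is convex. The concave case follows by passing to $-\psi$ and $-g(t,s,-y,-z,-z')$.

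We use three known facts.

**(F1) Energy inequality** [11, Chapter VI]. Let $U$ be continuous, adapted and increasing, with $E_u[U_T-U_u]\le c$ for all $u$. Then $E_u(U_T-U_u)^k\le k!\,c^k$ for all integers $k\ge1$. In particular,

$$E_u\exp\int_u^T|v|\,ds\le2\qquad\text{if }\|v\|_1\le\tfrac12 .\tag{4}$$

Since $r>1$, we have $c|y|^\alpha\le |y|^r/(2R^r)+C_R$ for each fixed $c$. Hence

$$E_u\exp\Big(c\int_u^T|y|^\alpha ds\Big)\le C_R\qquad\text{if }\|y\|_r\le R.\tag{5}$$

**(F2) BMO changes of measure** [8, Theorems 2.3 and 3.1]. Let $\|\theta\|_2\le K$ on $[t,T]$. Then $\mathcal E=\exp(\int_t^T\theta\,dW-\frac12\int_t^T\theta^2ds)$ satisfies $E_t\mathcal E=1$ and $E_t\mathcal E^{1+\varepsilon}\le c$, where $\varepsilon,c>0$ depend only on $K$.

Put $dQ=\mathcal E\,dP$ and $dW^Q=dW-\theta\,ds$. By (F1) and Hölder's inequality, $\int\zeta\,dW^Q$ is a square-integrable $Q$-martingale for each $\zeta\in\mathcal C^2$. The conditional entropy

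$$H=E_t[\mathcal E\log\mathcal E]=\tfrac12E^Q_t\int_t^T\theta^2ds$$

is bounded in terms of $K$. Jensen's inequality gives

$$E_t^QX\le H+\log E_te^X\qquad(X\ge0).\tag{6}$$

**(F3) Quadratic BSDEs** [7, Proposition 3]. Let $f(s,z)$ be progressive and continuous in $z$, with $|f(s,z)|\le a(s)+\frac\gamma2z^2$ for a progressive $a\ge0$. Suppose $E\exp\gamma(|\xi|+\int a\,ds)<\infty$. Then the BSDE with generator $f$ and terminal value $\xi$ has a solution $(\eta,\zeta)$ with

$$|\eta(u)|\le\gamma^{-1}\log E_u\exp\gamma\Big(|\xi|+\int_u^Ta\,ds\Big).$$

### The term containing $Z(s,t)$

For $y\in\mathcal C^r$, let $Dy$ be the jointly measurable field given by martingale representation:

$$y(s)=E_Sy(s)+\int_S^sDy(s,t)\,dW(t).$$

We will repeatedly use that $Dy(s,t)$ is $\mathcal F_t$-measurable. The next lemma is where the exponent $\sqrt2$ enters.

**Lemma 3.** *For $y_1,y_2,v\in\mathcal C^r$ put*

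$$F=(1+|Dy_1|+|Dy_2|)^{p-1}|Dv|,\qquad G(t)=\Big(\int_t^TF(s,t)^mds\Big)^{1/m}.$$

*Then $\|G\|_r\le C(\ell+\|y_1\|_r+\|y_2\|_r)^{p-1}\|v\|_r$.*

*Proof.* Fix $u$, and write $|\cdot|_r$ for the pathwise norm of $L^r(u,T)$. For $y\in\mathcal C^r$ put $\Sigma y(s)=(\int_u^s|Dy(s,t)|^2dt)^{1/2}$. We first show that

$$E_u|\Sigma y|_r^2\le C\|y\|_r^2 .\tag{7}$$

The process

$$U_a=\int_u^T\Big(\int_u^{a\wedge s}|Dy(s,t)|^2dt\Big)^{r/2}ds,\qquad u\le a\le T,$$

is adapted and increasing. Subadditivity of $x^{r/2}$ and the Burkholder–Davis–Gundy and Doob inequalities give

$$E_a[U_T-U_a]\le\int_a^TE_a\Big(\int_a^s|Dy(s,t)|^2dt\Big)^{r/2}ds\le C\,E_a\int_a^T|y|^rds\le C\|y\|_r^r .$$

So $U$ is finite, and it is continuous by dominated convergence. By (F1), $E_uU_T^2\le C\|y\|_r^{2r}$. Since $|\Sigma y|_r^2=(U_T^2)^{1/r}$, Jensen's inequality proves (7).

Now put $\Theta=\sqrt\ell+\Sigma y_1+\Sigma y_2$. We have

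$$\frac1r=\frac{p-1}2+\frac12,\qquad\frac1m=\frac{p-1}r+\frac1r,\qquad \frac rm=p\ge1 .$$

By the first identity and Hölder's inequality in $t$,

$$\Big(\int_u^sF(s,t)^rdt\Big)^{1/r}\le \Theta(s)^{p-1}\,\Sigma v(s).$$

Minkowski's integral inequality with exponent $r/m$, followed by Hölder's inequality in $s$, yields

$$|G|_r\le\Big(\int_u^T\big(\Theta^{p-1}\Sigma v\big)^mds\Big)^{1/m}\le|\Theta|_r^{p-1}|\Sigma v|_r .$$

Conditional Hölder, again with the first identity, gives

$$(E_u|G|_r^r)^{1/r}\le(E_u|\Theta|_r^2)^{(p-1)/2}(E_u|\Sigma v|_r^2)^{1/2}.$$

The lemma follows from (7) and $\ell^{1/2+1/r}\le C\ell$. ∎

Define the adapted process

$$A_y(t)=L\int_t^T(1+|Dy(s,t)|^q)\,ds .$$

Since $|x|^q\le1+(1+|x|)^{p-1}|x|$ and $m\ge1$, Hölder's inequality and Lemma 3 give

$$\|A_y\|_r\le C\ell+C\ell^{1-1/m}(\ell+\|y\|_r)^{p-1}\|y\|_r .\tag{8}$$

## 3. Proof of Theorem 1

### The frozen equation

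For $y\in\mathcal C^r$ and fixed $t$, put $f(s,z)=g(t,s,y(s),z,Dy(s,t))$ and consider

$$\eta(u)=\psi(t)+\int_u^Tf(s,\zeta(s))\,ds-\int_u^T\zeta\,dW,\qquad t\le u\le T.\tag{9}$$

On $[t,T]$ we may treat any finite $\mathcal F_t$-measurable variable as bounded. To do so, work separately on the events where it lies in $[n,n+1)$, multiplying the data by their indicators. We use this localisation without further comment.

**Lemma 4.** *Let $\|y\|_r\le R$. For a.e. $t$, equation (9) has exactly one solution with $\zeta$ conditionally BMO. For $t\le u\le T$ it satisfies*

$$|\eta(u)|\le\|\psi\|_\infty+A_y(t)+\frac1\gamma\log E_u\exp\Big(\gamma L\int_u^T|y|^\alpha ds\Big)\le A_y(t)+C_R,\tag{10}$$

$$E_u\int_u^T\zeta^2ds\le\begin{cases}C_R&\text{under (S1)},\\ C_R(1+A_y(t))^2&\text{under (S2)}.\end{cases}\tag{11}$$

*Proof.* By (8), $A=A_y(t)$ is a.s. finite for a.e. $t$, and it is $\mathcal F_t$-measurable. Thus (F3) and (5) give a solution satisfying (10).

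The function $\varphi(x)=\gamma^{-2}(e^{\gamma|x|}-\gamma|x|-1)$ satisfies $\varphi''-\gamma|\varphi'|=1$. Itô's formula for $\varphi(\eta)$, with the usual stopping argument, gives

$$\tfrac12E_u\int_u^T\zeta^2ds\le\varphi(\|\psi\|_\infty)+\gamma^{-1}e^{\gamma(A+C_R)}(A+C_R).$$

So $\zeta$ is conditionally BMO.

Given two such solutions, let $\theta$ be the difference quotient of $f$ between $\zeta_1$ and $\zeta_2$, with $0/0=0$. Then $|\theta|\le L(1+|\zeta_1|+|\zeta_2|)$. By (F2), $\eta_1-\eta_2$ is a $Q$-martingale with terminal value zero. This proves uniqueness.

Assume (S1). The process

$$\tilde\eta(u)=\eta(u)-\int_u^Tg_0(t,s,Dy(s,t))\,ds$$

is adapted, because the integral is $\mathcal F_t$-measurable. The pair $(\tilde\eta,\zeta)$ solves (9) with generator $\tilde f=f-g_0(t,s,Dy(s,t))$. By (3),

$$|\tilde f(s,z)|\le2L+L|y(s)|+2Lz^2 .$$

The preceding argument therefore applies to $\tilde f$, with $(A,\alpha,\gamma)$ replaced by $(2LT,1,4L)$. By uniqueness it produces the same $\zeta$, and so gives (11).

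Assume (S2). Convexity and (3) give $f(s,z)\ge f(s,0)-L|z|$. Let $N=A+C_R$ be the bound in (10). Itô's formula for $(N-\eta)^2$ yields

$$E_u\int_u^T\zeta^2ds\le4N^2+4N\,E_u\int_u^T\big(|f(s,0)|+L|\zeta|\big)ds .$$

Young's inequality now gives (11). ∎

These solutions can be chosen measurably in $t$. Extend $\zeta$ by zero before $t$, and regard $(\eta(t),\zeta)$ as a point of the Polish space $L^0(\mathcal F_T)\times L^0_{\rm prog}(\Omega;L^2(S,T))$. It is the only point for which $\eta(t)$ is $\mathcal F_t$-measurable, $\zeta$ vanishes before $t$, (9) holds at $u=t$, and (11) holds at rational $u\ge t$. These conditions are Borel in $(t,\eta(t),\zeta)$. A map between standard Borel spaces with Borel graph is Borel [12, Theorem 14.12], so jointly measurable versions exist.

Define $\Gamma y(t)=\eta(t)$, taking a progressive version. By (10),

$$\|\Gamma y\|_r\le C_R\ell^{1/r}+\|A_y\|_r,\tag{12}$$

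so $\Gamma$ maps $\mathcal C^r$ into itself. By Lemma 4, solutions of (1) with $Y\in\mathcal C^r$ correspond exactly to fixed points of $\Gamma$. For $s>t$, the correspondence is $Z(t,s)=\zeta(s)$ and $Z(s,t)=DY(s,t)$.

### Stability

For $\lambda\ge0$ put $w(t)=e^{\lambda(T-t)}$ and $\mu=\min(\ell,1/\lambda)$. For $k\ge1$,

$$\int_t^Tw(s)^kds\le\mu\,w(t)^k .\tag{13}$$

**Lemma 5.** *If $\|y_1\|_r,\|y_2\|_r\le R$, then*

$$\Big\|\frac{\Gamma y_1-\Gamma y_2}{w}\Big\|_r\le\Big[C_R\,\mu^{1-1/r}+C\mu^{1-1/m}(\ell+2R)^{p-1}\Big]\Big\|\frac{y_1-y_2}{w}\Big\|_r .$$

*Proof.* Put $v=y_1-y_2$ and fix $t$. Let $f_i,\eta_i,\zeta_i$ correspond to $y_i$.

Under (S1), let $\theta$ be the difference quotient of $f_1$ between $\zeta_1$ and $\zeta_2$. Under (S2), let $\theta$ be the right derivative of $f_1(s,\cdot)$ at $\zeta_1(s)$. In both cases $\theta$ is conditionally BMO by (3), and

$$f_1(s,\zeta_1)-f_1(s,\zeta_2)\le\theta(\zeta_1-\zeta_2).$$

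Let $Q$ and $H$ be as in (F2), and $F$ as in Lemma 3. Since $F(s,t)$ is $\mathcal F_t$-measurable, (3) gives

$$\eta_1(t)-\eta_2(t)\le L\,E_t^Q\int_t^T|v|\,ds+L\int_t^TF(s,t)\,ds.\tag{14}$$

We claim that

$$H\le C_R(1+A_{y_1}(t)).\tag{15}$$

Under (S1) this follows from (11) and (F2). Under (S2), the subgradient inequality at $z=\theta/\gamma$ gives

$$f_1(s,\zeta_1)-\theta\zeta_1\le f_1(s,\theta/\gamma)-\frac{\theta^2}\gamma\le L\big(1+|y_1(s)|^\alpha+|Dy_1(s,t)|^q\big)-\frac{\theta^2}{2\gamma}.$$

Taking $E^Q_t$ in (9), we obtain

$$H/\gamma\le\|\psi\|_\infty-\eta_1(t)+A_{y_1}(t)+L\,E_t^Q\int_t^T|y_1|^\alpha ds .$$

By (5) and (6), the last term is at most $H/(2\gamma)+C_R$. Since $H$ is finite, (10) proves (15).

We now bound the two terms in (14). By Hölder's inequality and (13),

$$\|v1_{[t,T]}\|_1\le b:=w(t)\mu^{1-1/r}\|v/w\|_r .$$

We may assume $b>0$. Applying (6) to $X=(2b)^{-1}\int_t^T|v|\,ds$ and using (4) gives

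$$E_t^Q\int_t^T|v|\,ds\le2b(H+\log2).$$

Next let $G$ be as in Lemma 3, but formed with $v/w$ in place of $v$. Since $D(v/w)(s,t)=Dv(s,t)/w(s)$, Hölder's inequality gives

$$\int_t^TF(s,t)\,ds\le w(t)\mu^{1-1/m}G(t).$$

Insert these bounds in (14), and repeat the argument with $y_1$ and $y_2$ exchanged. We get

$$\frac{|\Gamma y_1-\Gamma y_2|(t)}{w(t)}\le C_R\,\mu^{1-1/r}\big(1+A_{y_1}(t)+A_{y_2}(t)\big)\|v/w\|_r+L\mu^{1-1/m}G(t).$$

Take $\mathcal C^r$ norms and apply (8) and Lemma 3. ∎

### Proof of (c)

Here $r>1$ and $m>1$. For fixed $R$, the factor in Lemma 5 tends to zero as $\lambda\to\infty$. Thus on each bounded subset of $\mathcal C^r$, the map $\Gamma$ is a strict contraction in a suitable equivalent norm. It therefore has at most one fixed point.

### Proof of (b)

Take $\lambda=0$ and $\rho\le1$, and put $\kappa=\ell^{1-1/m}(\ell+2\rho)^{p-1}$. At least one of $m>1$ and $p>1$ holds, so $\kappa\to0$ as $(\ell,\rho)\to(0,0)$.

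On the ball $\|y\|_r\le\rho$, estimates (8) and (12) give

$$\|\Gamma y\|_r\le C\ell^{1/r}+C\kappa\rho .$$

By Lemma 5, the Lipschitz constant of $\Gamma$ on this ball is at most $C\ell^{1-1/r}+C\kappa$. Choose $\rho$ small and then $\ell$ small. Then $\Gamma$ is a contraction of the ball into itself.

### Proof of (a)

Now $p=1$, $r=m=2$ and $S=0$. By the proof of (c), it suffices to find a nonempty, closed, bounded set $\mathcal K\subset\mathcal C^2$ with $\Gamma\mathcal K\subset\mathcal K$. The weight used for the contraction is chosen after $\mathcal K$ has been fixed.

Let $B\ge1$ and $\lambda\ge\max(1,\gamma L)$. Let $\mathcal K$ consist of those $y$ for which

$$\|y/w\|_2\le B,\qquad\log E_u\exp\Big(\gamma L\int_u^T|y|^\alpha ds\Big)\le w(u)\quad\text{for all }u .$$

This set is bounded, contains $0$, and is closed by Fatou's lemma.

For $y\in\mathcal K$ put

$$V(t)=\int_t^T|Dy(s,t)|^2w(s)^{-2}ds .$$

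Fubini's theorem and the Itô isometry give $E_u\int_u^TV\,dt\le E_u\int_u^T|y/w|^2ds$. Hence $\|V\|_1\le B^2$.

By Cauchy–Schwarz and (13), $\int_t^T|Dy(s,t)|\,ds\le w(t)\sqrt{V(t)/\lambda}$. Since $q\le1$, Jensen's inequality and (10) yield

$$|\Gamma y|\le Cw+C\big(w\sqrt{V/\lambda}\big)^q,\tag{16}$$

with $C$ independent of $B$ and $\lambda$. Using $x^q\le1+x$, we get

$$\|\Gamma y/w\|_2\le C+CB\lambda^{-1/2}.\tag{17}$$

Next raise (16) to the power $\alpha$. Since $\alpha q\le2/3$ and $w\ge1$, Young's inequality gives

$$\gamma L|\Gamma y|^\alpha\le Cw+C(V/B^2)^{1/3}(Bw)^{2/3}\le\frac{V}{2B^2}+CBw .$$

The exponent $2/3$ is exactly what makes the last term linear in $w$. By (4) and (13),

$$\log E_u\exp\Big(\gamma L\int_u^T|\Gamma y|^\alpha ds\Big)\le\log2+\frac{CB}{\lambda}\,w(u).\tag{18}$$

Choose $B$ large and then $\lambda$ large. Since $\log2<1\le w$, estimates (17) and (18) show that $\Gamma y\in\mathcal K$. This proves existence, and (c) gives uniqueness.

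Finally, $Z(t,s)$ is square integrable on $\{s>t\}$ by (11) and (8), and on $\{s<t\}$ by the Itô isometry. The uniform BMO bound under (S1) is (11). If $q=0$, then $A_Y$ is bounded, and so $Y$ is bounded by (10). ∎

## 4. Proof of Theorem 2

All intervals are of the form $[a,b)$. The notation $H<J<I$ lists consecutive intervals from left to right. A generator term prescribed "on $H\times J$" applies when $(t,s)\in H\times J$. Unspecified values of generator terms and of $\psi$ are zero.

For $0\le\nu\le1$ put $\phi_\nu(x)=\min(|x|,|x|^\nu)$, which is 1-Lipschitz. Write $\chi(x)=\min(|x|,1)$.

**Stopped Brownian motions.** For $J=[a,b)$ and $K>0$ set

$$\tau=b\wedge\inf\{s\ge a:K|W(s)-W(a)|=1\},\qquad M(s)=K\big(W(s\wedge\tau)-W(a)\big),\qquad X=M(b).$$

We call $(\tau,M,X)$ the *stopped motion on $J$ with speed $K$*. It is independent of $\mathcal F_a$, and $|X|\le1$. Also $X=\int_JK1_{\{t<\tau\}}dW(t)$.

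The process $e^{\pi^2K^2(s\wedge\tau-a)/8}\cos(\pi M(s)/2)$ is a bounded martingale that vanishes once $|M|=1$. Since $\pi^2/8<2$, it follows that

$$P(\tau-a\ge x)\ge e^{-2K^2x},\qquad0\le x\le b-a.\tag{19}$$

**Explicit formulas.** For $h=h(t,s,y,z')$ put

$$\Xi(t)=\psi(t)+\int_t^Th(t,s,Y(s),Z(s,t))\,ds .$$

By the martingale property and (F2), every solution satisfies

$$Y(t)=E_t\Xi(t)\ \text{ if }g=h,\qquad Y(t)=\log E_te^{\Xi(t)}\ \text{ if }g=\tfrac12z^2+h.\tag{20}$$

Conversely, suppose $\Xi(t)$ is bounded and (20) holds at $t$. Then the martingale part of $E_s\Xi(t)$, respectively of $\log E_se^{\Xi(t)}$, provides a BMO integrand $Z(t,\cdot)$ for which (1) holds at $t$.

### (a) No local solution for $q>\sqrt2$

For $n\ge1$, divide $[1-2^{1-n},1-2^{-n})$ into intervals $H_n<J_n<I_n$ of length $\ell_n=2^{-n}/3$. Let $g=|z'|^q$ on every $H_n\times J_n$ and every $J_n\times I_n$.

Since $q^2>2$, there is a deterministic $f_n\in L^2(J_n)\setminus L^{q^2}(J_n)$ with $\int f_n^2=1$. Set

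$$\xi_n=\sin\int_{J_n}f_n\,dW=\int_{J_n}\zeta_n\,dW,\qquad\text{where }\ \zeta_n(t)=f_n(t)\,E_t\cos\int_{J_n}f_n\,dW .$$

By Jensen's inequality, $E|\zeta_n(t)|^q\ge e^{-q/2}|f_n(t)|^q$.

Let $B_n$ be the event that the increment of $W$ over $H_n$ is positive. Then $1_{B_n}=\frac12+\int_{H_n}\beta_n\,dW$, where $\beta_n>0$ is given by a Gaussian density. Put $\psi=\delta1_{B_n}\xi_n$ on $I_n$.

Suppose there is a solution on $[S,1]$, and take $n$ with $H_n\subset[S,1]$. By (20), $Y=\psi$ on $I_n$. The M-condition and (20) then give

$$Y(t)=\ell_n\delta^q1_{B_n}|\zeta_n(t)|^q\qquad(t\in J_n).$$

Since $\zeta_n$ is independent of $\mathcal F_{\inf J_n}$, the M-condition now gives

$$Z(s,t)=\ell_n\delta^q\beta_n(t)\,E|\zeta_n(s)|^q\qquad(t\in H_n,\ s\in J_n).$$

Hence $\int_{J_n}|Z(s,t)|^qds=\infty$ a.s. for a.e. $t\in H_n$. This contradicts condition 3 in the definition of a solution.

### (b) Blow-up

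For $n\ge1$, divide $[2^{-n},2^{1-n})$ into intervals $J_n<U_n<I_n$ of length $\ell_n=2^{-n}/3$. Here block $n+1$ precedes block $n$ in time.

Let $(\tau_n,M_n,X_n)$ be the stopped motion on $J_n$, with a deterministic speed $K_n$ chosen below. Let $V_n$ be a function of the increment of $W$ over $U_n$ that is uniform on $(0,1)$. Put

$$B_n=\{V_n\le1-\ell_n+\ell_nX_n\},\qquad\Pi_n=\prod_{k\ge n}1_{B_k}.$$

Then $\Pi_n$ is $\mathcal F_{\inf I_n}$-measurable, and $E\Pi_n\ge1-\sum_k\ell_k=2/3$. Moreover,

$$E_t\Pi_n=\Pi_{n+1}\big(1-\ell_n+\ell_nM_n(t)\big)\qquad(t\in J_n).\tag{21}$$

**Case $q\le1$ and $\alpha q>2/3$.** Let $g=\frac12z^2+h$, where

$$h=\phi_q(z')\ \text{ on }J_n\times I_n,\qquad h=\phi_\alpha(y)\ \text{ on }I_{n+1}\times J_n .$$

Starting from a constant $a_1>0$, define numbers recursively by

$$K_n=\sqrt{a_n},\qquad c_n=\phi_\alpha\big(\ell_n\phi_q(\ell_na_n^{3/2})\big),\qquad a_{n+1}=\log Ee^{c_n(\tau_n-\inf J_n)} .$$

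Put $\psi=a_1\Pi_1$ on $I_1$.

We claim that every solution has $Y=a_n\Pi_n$ on $I_n$. For $n=1$ this is (20). Suppose it holds for $n$. By (21),

$$Z(s,t)=\ell_na_n^{3/2}\,\Pi_{n+1}1_{\{t<\tau_n\}}\qquad(t\in J_n,\ s\in I_n).$$

So (20) gives $Y(t)=\ell_n\phi_q(\ell_na_n^{3/2})\Pi_{n+1}1_{\{t<\tau_n\}}$ on $J_n$. A second application of (20) gives $Y=a_{n+1}\Pi_{n+1}$ on $I_{n+1}$, which proves the claim.

Put $\varepsilon=\frac32\alpha q-1\in(0,\frac12]$ and $\Lambda=8^{1/\varepsilon}$. Choose $a_1$ so large that

$$\ell_n^3a_n^\varepsilon\ge\Lambda+2\tag{22}$$

holds for $n=1$.

If (22) holds for $n$, then $a_n\ge\ell_n^{-6}$. So the arguments of $\phi_q$ and $\phi_\alpha$ in the definition of $c_n$ are at least $1$, and $c_n\ge\ell_n^2a_n^{1+\varepsilon}$. By (19),

$$a_{n+1}\ge\ell_n(c_n-2a_n)\ge a_n(\ell_n^3a_n^\varepsilon-2)\ge\Lambda a_n .$$

Since $\Lambda^\varepsilon=8$, inequality (22) holds for $n+1$. By induction, $E\int_{I_n}Y\,ds\ge\frac23\ell_na_n\to\infty$. So there is no solution on $[0,1]$.

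For $\alpha=q=1$ all the arguments of $\phi_1$ above are nonnegative, so $\phi_1$ may be replaced by the identity. Thus blow-up already occurs for

$$g=\tfrac12z^2+k_1(t,s)\,y+k_2(t,s)\,z'$$

with deterministic $\{0,1\}$-valued kernels $k_1,k_2$.

**Case $q>1$.** Take $K_n=1$, and let $g=|z'|^q$ on every $J_{n+1}\times J_n$. Put $\psi(t)=a_1\Pi_21_{\{t<\tau_1\}}$ on $J_1$.

By (20), (21) and induction, every solution has $Y(s)=a_n\Pi_{n+1}1_{\{s<\tau_n\}}$ on $J_n$, where

$$a_{n+1}=\int_{J_n}\big(a_n\ell_{n+1}P(s<\tau_n)\big)^qds\ge\ell_n(\ell_na_n/4)^q .$$

Here we used $P(s<\tau_n)\ge\frac12$, which follows from (19).

Put $\Lambda=2^{(q+1)/(q-1)}>2$. Choose $a_1$ so that $4^{-q}\ell_n^{q+1}a_n^{q-1}\ge\Lambda$ holds for $n=1$. This inequality implies $a_{n+1}\ge\Lambda a_n$, and therefore passes from $n$ to $n+1$. Hence $E\int_{J_n}Y\,ds\ge\ell_na_n/3\to\infty$, and again there is no solution on $[0,1]$.

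### (c) Non-uniqueness without (S1) or (S2)

We may assume $q\le1$. Use the intervals $H_n<J_n<I_n$ from part (a), and let $b_n=\sup J_n$. Put

$$k_n=\ell_n^{-2/q},\quad A_n=\ell_n^{-1},\quad N_n=\sqrt{\cosh A_n},\quad K_n=\frac{N_n}{A_n}\ge1,\quad v_n(x)=1-\frac{\cosh(A_nx)}{\cosh A_n}.$$

Let $(\tau_n,M_n,X_n)$ be the stopped motion on $J_n$ with speed $K_n$. Let $\sigma_n$ and $\xi_n$ be the stopping time and terminal value of the stopped motion on $H_n$ with speed $k_n$.

By (19), $d_n:=E[\sigma_n-\inf H_n]\ge e^{-2}k_n^{-2}$. Also $v_n(0)\ge\frac12$, and $K_n$ grows faster than every power of $1/\ell_n$. Therefore the numbers

$$c_n=\big(K_n\,\ell_{n+1}^2\,v_{n+1}(0)\,d_{n+1}\big)^{-1}$$

are bounded.

Fix a smooth $\Phi:\mathbb R\to\mathbb R$ with compact support in $(0,\infty)$ and $\Phi(x)=x-1$ on $[\frac12,\frac32]$. Put $\psi=\xi_n$ on $I_n$. Define

$$g=c_nX_n\chi(y)\ \text{ on }I_n\times H_{n+1},\qquad g=\chi(z')\ \text{ on }J_n\times I_n,\qquad g=X_n\phi_q(z')\ \text{ on }H_n\times I_n .$$

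On $H_n\times J_n$ define

$$g=1_{\{t<\sigma_n,\ s<\tau_n\}}\Big[\Big(v_n(M_n(s))+\frac{b_n-s}2\Big)\chi(y)-\frac12\tanh\Big(\frac{A_nM_n(s)}2\Big)N_n^2\,\Phi\Big(\frac z{N_n}\Big)\Big].$$

This generator is progressive in $s$. It satisfies $(\mathrm G_{0,q})$, because $\Phi(0)=0$ and $|\Phi'(x)|\le C|x|$.

We show that for each $u\in[0,1]$ there is a solution with

$$Y^u(t)=\begin{cases}u\,\ell_n^2v_n(0)1_{\{t<\sigma_n\}},&t\in H_n,\\ u\,\ell_n1_{\{t<\tau_n\}},&t\in J_n,\\ \xi_n+uX_n/K_n,&t\in I_n.\end{cases}$$

These processes are distinct and bounded by $2$. Define $Z(s,t)$ for $t<s$ by the M-condition. For $s\in I_n$, it equals $k_n1_{\{t<\sigma_n\}}$ when $t\in H_n$, and $u1_{\{t<\tau_n\}}$ when $t\in J_n$.

For $t\in I_n$ or $t\in J_n$, the generator does not depend on $z$, and $\Xi(t)$ is bounded. The first identity in (20) holds on $I_n$ by the choice of $c_n$. It holds on $J_n$ because $|I_n|=\ell_n$.

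It remains to treat $t\in H_n$, and we drop the index $n$. On $\{t\ge\sigma\}$, equation (1) holds with $Z(t,\cdot)=0$. On $\{t<\sigma\}$, the integral of $g$ over $I$ equals $\ell k^qX=AX$. Consider

$$\eta(s)=AM(s)+u\ell(b-s)\,v(M(s)),\qquad \inf J\le s\le b .$$

It starts at $Y^u(t)$ and ends at $AX$. Since $v(\pm1)=0$, Itô's formula gives

$$d\eta=-1_{\{s<\tau\}}\,u\ell\Big[v(M)-\frac{b-s}2K^2v''(M)\Big]ds+\zeta\,dW,\tag{23}$$

where $\zeta=1_{\{s<\tau\}}K\big[A+u\ell(b-s)v'(M)\big]$.

On $[-1,1]$ we have $|v'|\le A$, so $\zeta/N\in[\frac12,\frac32]$ for $s<\tau$. For such $s$, the generator at $(y,z)=(Y^u(s),\zeta(s))$ therefore equals

$$u\ell\Big[v(M)+\frac{b-s}2\Big(1-AK^2\tanh(AM/2)\,v'(M)\Big)\Big].$$

Now

$$1-AK^2\tanh(Ax/2)\,v'(x)=1+\tanh(Ax/2)\sinh(Ax)=\cosh(Ax)=-K^2v''(x).$$

So (23) reads $d\eta=-g\,ds+\zeta\,dW$. Thus (1) holds with $Z(t,s)=1_{\{t<\sigma\}}1_J(s)\zeta(s)$, which is bounded for each $t$.

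### (d) Non-uniqueness with all exponential moments

For $n\ge1$, divide $[1-\frac1n,1-\frac1{n+1})$ into intervals $H_n<J_n<I_n<U_n$ of length $\ell_n=\frac1{4n(n+1)}$. Let $(\tau_n,M_n,X_n)$ be the stopped motion on $J_n$ with speed $K_n=\ell_n^{-3}$, and put $N_n=2\ell_n^{-5}$.

By (19), the event $O_n=\{\tau_n=\sup J_n\}$ has probability at least $e^{-N_n}$. Let $B_n$ be an event of probability $e^{-N_n}$ determined by the increment of $W$ over $U_n$. Put

$$R_n=\prod_{k<n}1_{B_k},\qquad\rho_n=\frac12+\frac{1_{O_n}}{2P(O_n)},\qquad\rho_n'=\frac{1_{B_n}}{2P(B_n)}+\frac{1_{B_n^c}}{2P(B_n^c)} .$$

Both $\rho_n$ and $\rho_n'$ have mean $1$ and take values in $[\frac12,e^{N_n}]$. Let

$$\psi=R_n\log\rho_n\ \text{ on }H_n,\qquad\psi=R_n\log\rho_n'\ \text{ on }I_n .$$

Since $N_n$ is of order $n^{10}$, for every $c>0$ we have

$$E\exp\big(c\sup_t|\psi(t)|\big)\le1+\sum_n\exp\Big(cN_n-\sum_{k<n}N_k\Big)<\infty .$$

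Next define

$$y_n=\log E\big[\rho_ne^{\ell_n(\tau_n-\inf J_n)}\big],\qquad\beta_n=\frac{\log(2e^{X_n/K_n}-1)}{\ell_{n+1}\,y_{n+1}} .$$

The measure $\rho_n\,dP$ gives $O_n$ mass at least $\frac12$. By Jensen's inequality, $\ell_n^2/2\le y_n\le\ell_n^2$. Since $|X_n/K_n|\le\ell_n^3$ and $\ell_{n+1}\ge\ell_n/3$, the variables $\beta_n$ are well defined and uniformly bounded.

Let $g=\frac12z^2+h$, where

$$h=\chi(y)\ \text{ on }H_n\times J_n,\qquad h=\chi(z')\ \text{ on }J_n\times I_n,\qquad h=\beta_n\chi(y)\ \text{ on }I_n\times H_{n+1}.$$

This generator satisfies $(\mathrm G_{0,0})$, (S1) and (S2). Each $\Xi(t)$ is bounded, so it suffices to verify the second identity in (20).

Since $E_te^{\psi(t)}=1$ for all $t$, one solution has $Y=0$. A second solution has

$$Y(t)=\begin{cases}R_ny_n,&t\in H_n,\\ R_n\ell_n1_{\{t<\tau_n\}},&t\in J_n,\\ R_nX_n/K_n,&t\in I_n,\\0,&t\in U_n.\end{cases}$$

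To check this, note that $R_n$ is $\mathcal F_{\inf H_n}$-measurable. For $t$ in block $n$, both sides of (20) vanish on $\{R_n=0\}$, and they also vanish for $t\in U_n$. On $\{R_n=1\}$ there are three remaining cases.

- For $t\in H_n$, identity (20) is the definition of $y_n$.
- For $t\in J_n$, it holds because $Z(s,t)=1_{\{t<\tau_n\}}$ for $s\in I_n$.
- For $t\in I_n$, it holds because $E_te^{\Xi(t)}=\frac12e^{\beta_n\ell_{n+1}y_{n+1}}+\frac12=e^{X_n/K_n}$.

This completes the proof of Theorem 2. ∎

Two questions are not settled here: existence without (S1) or (S2), and uniqueness outside a small ball at the endpoint $q=\sqrt2$.
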